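\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{co}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Ol}{\mathsf{O}}
\newcommand{\SD}{\mathsf{SD}}
\newcommand{\Dav}{\mathsf{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Car}{\mathcal{C}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cm}{cm}
\numberwithin{equation}{section}

\begin{document}

\title[The Olson constant in fixed rank]{The Olson and the Strong Davenport constants of elementary $p$-groups of fixed rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $r\ge 3$ and each sufficiently large prime $p$, we determine the exact values of the Olson constant and of the Strong Davenport constant of $C_p^r$. More generally, for every $k$ we determine the maximal length of a minimal zero-sum sequence over this group with at most $k$ repetitions. In all cases the lower bound of Ordaz, Philipp, Santos, and Schmid is the true value. The main step is to show that a nearly extremal sequence has at most $(r-1)p$ terms outside a suitable subgroup of order $p$.
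\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite abelian group. The Olson constant $\Ol(G)$ is the least $\ell$ such that every set of at least $\ell$ elements of $G$ has a non-empty subset with sum zero. The Strong Davenport constant $\SD(G)$ is the largest size of a minimal zero-sum subset of $G$.

For elementary $p$-groups, exact values are known when the rank is very small or very large. Balandraud \cite{Bal} determined $\Ol(C_p)$ for all primes. Gao, Ruzsa, and Thangadurai \cite{GRT} proved $\Ol(C_p^2)=p-1+\Ol(C_p)$ for large $p$, and Bhowmik and Schlage-Puchta \cite{BSP} showed that $p>6000$ is enough. Ordaz, Philipp, Santos, and Schmid \cite{OPSS} gave lower bounds for $\Ol(C_p^r)$ and $\SD(C_p^r)$ in every rank. These reach the Davenport constant, and so are exact, once $r$ is about $p$. In \cite[Section 8]{OPSS} they expressed the expectation that their bound is sharp for $r=3$, and the hope that it is sharp for $r\ge 4$ when $p$ is large in terms of $r$. In the other direction, the estimate $\Ol(C_p^r)\le (r-1+o(1))p$ is due to Nguyen and Vu \cite{NV} for $r=3$ and to Pohoata and Zakharov \cite{PZ} for every fixed $r$.

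We prove that the bounds of \cite{OPSS} are equalities for every $r\ge 3$ and all primes $p\ge p_0(r)$. Let $\tau(x)$ be the largest integer $b$ with $b(b+1)/2\le x$. For $r\ge 4$ we obtain
\[
\Ol(C_p^r)=(r-1)p+1+\tau(p-r),\qquad \SD(C_p^r)=(r-1)p+\tau(p-r+1),
\]
and in rank three
\[
\Ol(C_p^3)=2p+1+\tau(p-4),\qquad \SD(C_p^3)=2p+\tau(p-3).
\]
The result, Theorem \ref{thm_main}, covers all the invariants $\SD_k$ introduced in \cite{OPSS}, with $p_0(r)$ independent of $k$. The proof gives no explicit value for $p_0(r)$.

The upper bounds follow from a structural result, Theorem \ref{thm_line}. Its proof starts, as in \cite{PZ}, by decomposing a set into parts that are well spread in affine subspaces and cutting these with a generic hyperplane. This step loses $o(p)$ terms, and we cannot afford to lose any. We therefore use it only to construct an auxiliary polynomial (Section \ref{sec_free}). A criterion proved in Section \ref{sec_crit} turns that polynomial into an exact statement on subsums; the criterion is insensitive to the loss since it involves only the numbers of terms in subspaces rounded to multiples of $p$. The two parts are combined in Section \ref{sec_long}. Rank three needs one more argument, given in Section \ref{sec_three}.

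\section{Preliminaries}

\subsection{Sequences and sets}
We mostly keep the notation of \cite{OPSS}. Throughout, $p$ is an odd prime and we identify $C_p^r$ with $\F_p^r$. Subspaces and lines are linear unless they are called affine.

Sequences are finite, unordered, and written multiplicatively. We write $|S|$, $\sigma(S)$, and $\supp(S)$ for the length, the sum, and the support of $S$. Further, $\Sigma(S)$ is the set of sums of non-empty subsequences, $\Sigma_0(S)=\Sigma(S)\cup\{0\}$, and for $j\ge 1$ the set of sums of $j$ terms is $\Sigma_j(S)$. For a subspace $U$, the subsequence of all terms lying in $U$ is $S_U$.

The cumulated multiplicity of $S$ is $\cm(S)=|S|-|\supp(S)|$, and $\SD_k(G)$ is the maximal length of a minimal zero-sum sequence $A$ over $G$ with $\cm(A)\le k$. By \cite[Section 3]{OPSS}, we have $\SD_0(G)=\SD(G)$ and $\SD_1(G)=\Ol(G)$. Moreover, $\SD_k(C_p^r)\le \Dav(C_p^r)=r(p-1)+1$, see \cite{Ols}.

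We use the following known results.
\begin{enumerate}
\item[(A)] (See \cite{Bri}.) Let $x_1,\dots,x_s\in\F_p^n$ and $0\in D_i\subset\F_p$. If $\sum_i(|D_i|-1)>n(p-1)$, then $\sum_i d_ix_i=0$ for some $d_i\in D_i$, not all zero.
\item[(B)] (Dias da Silva and Hamidoune \cite{DH}.) For a set $Y\subset \F_p$ and $1\le j\le |Y|$, we have $|\Sigma_j(Y)|\ge\min\{p,j(|Y|-j)+1\}$.
\item[(C)] (Balandraud \cite{Bal}.) If $B$ is a zero-sumfree sequence over $\F_p$ and $b=|\supp(B)|$, then $|\Sigma(B)|\ge b(b+1)/2+\cm(B)$. In particular, $b<\sqrt{2p}$.
\item[(D)] (\cite[Proposition 1, case $l=0$]{PZ}, based on \cite{AD}.) For $n\ge 1$ and $\delta>0$ there is an $N$ such that the following holds for large $p$. Let $Y\subset\F_p^n$ with $|Y|\ge\delta p$. If each non-constant affine function takes a value outside $[-N,N]$ on at least $\delta|Y|$ elements of $Y$, then $\Sigma_j(Y)=\F_p^n$ for some $j$.
\item[(E)] (Matroid union, see \cite{Oxl}.) Let $S$ be a sequence of vectors. The sets of terms that can be partitioned into $p$ linearly independent sets form a matroid. Its rank is $\min_U(|S|-|S_U|+p\dim U)$, where $U$ runs over all subspaces.
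\item[(F)] (Reiher \cite{Rei}; Gao, Geroldinger, and Grynkiewicz \cite{GGG}.) Every minimal zero-sum sequence of length $2q-1$ over $(\Z/q\Z)^2$ equals $e_1^{q-1}\prod_{i=1}^q(e_2+a_ie_1)$ for some basis $e_1,e_2$ and integers $a_i$.
\end{enumerate}

\subsection{Polynomials and group algebras}
We identify $v\in\F_p^n$ with the linear form $\sum_j v_jt_j\in\F_p[t_1,\dots,t_n]$. For a subspace $U$ and a polynomial $g\neq 0$, let $\ord_U g$ be the largest $m$ such that $g$ lies in the $m$-th power of the ideal generated by $U$.

For a polynomial $h=\sum_a h_at^a$ put $\Car(h)=\sum_a h_{pa+(p-1,\dots,p-1)}t^a$. The map $h\,dt\mapsto\Car(h)\,dt$, where $dt=dt_1\wedge\dots\wedge dt_n$, is the Cartier operator \cite[Section 1.3]{BK}. It extends to rational $n$-forms, vanishes on exact forms, and does not depend on the coordinates. In particular, $\Car$ commutes with $\mathrm{GL}_n(\F_p)$.

Let $q=p^e$. If $h$ is homogeneous of degree $n(q-1)$, then $\Car^e(h)$ is its coefficient at $(t_1\cdots t_n)^{q-1}$. As in \cite{Ols}, the group algebra of $(\Z/q\Z)^n$ over $\F_p$ is $\F_p[t_1,\dots,t_n]/(t_1^q,\dots,t_n^q)$, with $[v]=\prod_j(1+t_j)^{v_j}$. The linear part of $[v]-1$ is the reduction $\bar v$ of $v$ modulo $p$, and $(t_1\cdots t_n)^{q-1}=\sum_x[x]$. Hence, for any $n(q-1)$ elements $v_i$,
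\begin{equation}\label{eq_alg}
\prod_i([v_i]-1)=\Car^e\Bigl(\prod_i\bar v_i\Bigr)\sum_{x\in(\Z/q\Z)^n}[x].
\end{equation}

\section{The values of the invariants}

The following is our main result.

\begin{thm}\label{thm_main}
For each $r\ge 3$ there is a $p_0(r)$ such that, for all primes $p\ge p_0(r)$ and all integers $0\le k\le p-r$,
\[
\SD_k(C_p^r)=
\begin{cases}
(r-1)p+k+\tau(p-k-r+1)&\text{if } r\ge 4,\\
2p+k+\tau(p-k-3)&\text{if } r=3.
\end{cases}
\]
\end{thm}

For $k>p-r$ we have $\SD_k(C_p^r)=\Dav(C_p^r)$ by \cite[Corollary 5.5]{OPSS}. The inequality ``$\ge$'' in Theorem \ref{thm_main} is \cite[Theorem 7.3]{OPSS}. The converse rests on the next two statements, which are proved in Sections \ref{sec_long} and \ref{sec_three}.

\begin{thm}\label{thm_line}
For each $r\ge 2$ there is an $\varepsilon>0$ such that the following holds for all sufficiently large $p$. Let $A$ be a minimal zero-sum sequence over $\F_p^r$ with $\cm(A)\le k\le p$ and
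\[
|A|\ge (r-1)p+k+\sqrt{2(p-k)}-\varepsilon\sqrt p .
\]
Then there is a line $L$ with $|A|-|A_L|\le (r-1)p$.
\end{thm}

\begin{pro}\label{pro_three}
Let $p$ be sufficiently large, $A$ a minimal zero-sum sequence over $\F_p^3$, and $L$ a line containing a term of $A$. If $F=A_L^{-1}A$ consists of $2p$ distinct elements, then $|\Sigma_0(F)\cap L|>3$.
\end{pro}

We also need a simple estimate.

\begin{lem}\label{lem_M}
Let $A$ be a minimal zero-sum sequence over $\F_p^r$ and $L$ a line such that $B=A_L$ and $F=B^{-1}A$ are non-empty. Then $M=\Sigma_0(F)\cap L$ satisfies
\[
|F|-(r-1)(p-1)+1\le |M|\le p+1-|\Sigma(B)|.
\]
\end{lem}
\begin{proof}
By minimality, $\Sigma(B)\cap(-M)\subset\{\sigma(B)\}$, which gives the upper bound. Let $e$ generate $L$, and let $D_0$ consist of $0$ and all $d\in\F_p$ with $-de\notin M$. Allow the coefficients $D_0$ for $e$ and $\{0,1\}$ for each term of $F$. Since $F$ is zero-sumfree, only the trivial combination vanishes. So (A) gives $|F|+p-|M|\le r(p-1)$.
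\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $A$ be a minimal zero-sum sequence with $\cm(A)\le k$ and $|A|=\SD_k(C_p^r)$. By the known lower bound, $|A|\ge(r-1)p+k+\sqrt{2(p-k)}-O_r(1)$. Let $L$ be given by Theorem \ref{thm_line}, and let $B$, $F$, $M$ be as in Lemma \ref{lem_M}; both $B$ and $F$ are non-empty as $|A|>(r-1)p$. Write $|F|=(r-1)(p-1)+t$, so that $t\le r-1$. Put $b=|\supp(B)|$ and $s=t+\cm(B)\le k+r-1$. Lemma \ref{lem_M} and (C) give $b(b+1)/2\le p-s$. Hence
\begin{equation}\label{eq_up}
|A|=(r-1)(p-1)+s+b\le (r-1)(p-1)+s+\tau(p-s).
\end{equation}
The right-hand side is non-decreasing in $s$, and its value at $s=k+r-1$ is the claimed one for $r\ge4$.

Let $r=3$ and assume $|A|>2p+k+\tau(p-k-3)$. Since $\tau(x+2)\le\tau(x)+1$ for $x\ge0$, \eqref{eq_up} forces $s=k+2$ and $b>\tau(p-k-3)$. Thus $t=2$ and $\cm(B)=k$, so $F$ consists of $2p$ distinct elements. Moreover, $|\Sigma(B)|\ge p-2$ by (C), whence $|M|\le 3$. This contradicts Proposition \ref{pro_three}.
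\end{proof}

Comparing the values gives the following consequences. They concern questions discussed in \cite[Sections 1 and 3]{OPSS}.

\begin{co}
Let $r\ge 4$ and let $p$ be sufficiently large in terms of $r$.
\begin{enumerate}
\item $\SD(C_p^r)=\Ol(C_p^r)$ if and only if $p-r+1$ is a triangular number.
\item $\Ol(C_p^r)-\Ol(C_p^{r-1})$ equals $p-1$ if $r\ge 5$ and $p-r+1$ is a triangular number, and equals $p$ otherwise.
\item The least $k$ with $\SD_k(C_p^r)=\Dav(C_p^r)$ is $p-r$. For $C_p^3$ it is $p-2$.
\end{enumerate}
\end{co}

\section{A criterion for covering by subsums}\label{sec_crit}

The result of this section holds for every $p$.

\begin{thm}\label{thm_crit}
Let $F$ be a sequence of $np$ non-zero vectors spanning $\F_p^n$. Suppose that there is a homogeneous polynomial $g$ of degree $n(p-1)$ with $\Car(g)\ne0$ and
\begin{equation}\label{eq_crit}
\ord_Ug+\dim U>p\bigl(\lceil |F_U|/p\rceil-1\bigr)
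\end{equation}
for each non-zero proper subspace $U$ spanned by terms of $F$. Then $\Sigma_0(v^{-1}F)=\F_p^n$ for each term $v$ of $F$.
\end{thm}

The approach to such statements through products of linear forms goes back to Peng \cite{Pen} and to Alon, Linial, and Meshulam \cite{ALM}. For very recent work on the conjectures in \cite{ALM}, which we do not use, see \cite{ABC,WPC}. Our proof carries an argument of Esnault, Schechtman, and Viehweg \cite{ESV} over to characteristic $p$.

Let $n\ge 2$ and $F=v_1\cdots v_{np}$. Each $U$ as in the theorem defines a linear subvariety of $\mathbb P^{n-1}$ of codimension $\dim U$. Blowing these up in order of increasing dimension gives the wonderful variety $Y$ of \cite{DP}. It is smooth and projective. The resulting divisors $E_U$ form a simple normal crossings divisor $E$, and $Y\setminus E$ is the complement of the hyperplanes $v_i=0$, an affine variety. We need the following result, valid over any field.

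\begin{thm}[{Liu \cite[Theorem A]{Liu}}]\label{thm_liu}
We have $H^i(Y,\Omega^j_Y(\log E))=0$ for all $i>0$ and $j\ge0$. The global logarithmic forms make up the reduced Orlik--Solomon algebra; in particular, they are generated by the forms $d\log(v_i/v_1)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm_crit}]
Let $v=v_1$. By \eqref{eq_alg}, it suffices to find $n(p-1)$ terms of $v_1^{-1}F$ whose product is not annihilated by $\Car$. This is trivial for $n=1$, so let $n\ge2$. Choose coordinates with $v_1=t_n$. Let $\Phi$ be the product of the linear forms $v_i$, and put
\[
f=\Phi/t_n^{np},\qquad \Theta=\sum_{j=1}^n(-1)^{j-1}t_j\,dt_1\wedge\dots\wedge\widehat{dt_j}\wedge\dots\wedge dt_n,\qquad \eta=g\Theta/\Phi .
\]
Then $f$ is a rational function and $\eta$ is a rational $(n-1)$-form on $Y$. For a divisor $D$ supported on $E$, let $\mathcal K(D)$ be the complex $\Omega_Y^\bullet(\log E)(D)$ with differential $\nabla=d+d\log f\wedge{}$.

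Let $\rho_U\in[1,p]$ be congruent to $|F_U|$ modulo $p$, and put $D_0=\sum_U(\rho_U-1)E_U$. As a rational section of $\Omega_Y^{n-1}(\log E)$, the form $\eta$ has order $\ord_Ug+\dim U-|F_U|$ along $E_U$. By \eqref{eq_crit} this is at least $1-\rho_U$. So $\eta$ is a global section of the last term of $\mathcal K(D_0)$, and it defines a class in $\mathbb H^{n-1}(Y,\mathcal K(D_0))$.

We assert that $\mathcal K(0)\subset\mathcal K(D_0)$ is a quasi-isomorphism. It suffices to show that $\mathcal K(D)/\mathcal K(D-E_U)$ is exact whenever the coefficient $j$ of $E_U$ in $D$ lies in $[1,\rho_U-1]$. Take local coordinates adapted to $E$ with $E_U=\{z=0\}$, and let $\iota$ be contraction with $z\,\partial/\partial z$. The residue of $d\log f$ along $E_U$ is $|F_U|$. Thus, by Cartan's formula, $\nabla\iota+\iota\nabla$ acts on the quotient as multiplication by $\rho_U-j$. This is non-zero in $\F_p$, and the assertion follows.

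By Theorem \ref{thm_liu}, the hypercohomology of $\mathcal K(0)$ is computed by global sections. Hence $\eta$ has the same class as some global logarithmic form $\eta'$. A product $\bigwedge_{j=2}^n d\log(v_{i_j}/v_1)$ is a scalar multiple of $\Theta/(v_1v_{i_2}\cdots v_{i_n})$, and is zero unless the indices $1,i_2,\dots,i_n$ are distinct. So $\eta'=g'\Theta/\Phi$, where $g'$ is a linear combination of products of $n(p-1)$ terms of $v_1^{-1}F$.

Restricting to the affine variety $Y\setminus E$, we get $\eta-\eta'=\nabla\xi$ for some form $\xi$. That is,
\[
(g-g')\Theta/t_n^{np}=d(f\xi).
\]
Set $t_n=1$ and apply the Cartier operator in $t_1,\dots,t_{n-1}$. It annihilates the right-hand side, so the coefficient of $(t_1\cdots t_n)^{p-1}$ in $g-g'$ is zero. Thus $\Car(g')=\Car(g)\ne0$, and one of the products in $g'$ is as required.
\end{proof}

\section{Free systems}\label{sec_free}

In this section we construct the polynomial needed in Theorem \ref{thm_crit}.

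From here to the end of Section \ref{sec_three} we work with a sequence of primes $p$ tending to infinity and a non-principal ultrafilter on its index set. Limits and the symbol $o(\cdot)$ refer to the ultrafilter. Statements about objects depending on $p$ are meant for almost all $p$ in this sense. Index sets, masses, and parameters such as $\delta$ and $\eta$ do not depend on $p$.

Let $K$ be the ultraproduct of the fields $\F_p$. It is an uncountable field of characteristic zero. A vector or an affine subspace over $K$ is given by one over each $\F_p$, and we use the same letter for both. What holds for every subspace over $K$ holds for all subspaces over $\F_p$ simultaneously, since a sequence of counterexamples would define a subspace over $K$. The same remark applies to other objects.

A \emph{system} in $K^n$ is a countable family $(x_i,\mu_i)_{i\in I}$ of vectors $x_i\in K^n$ with real masses $\mu_i\ge 0$. We put $\mu(Z)=\sum_{x_i\in Z}\mu_i$. A \emph{relation} on a finite non-empty set $J\subset I$ consists of integers $n_i$, depending on $p$, with
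\[
\sum_{i\in J}n_ix_i=0\qquad\text{and}\qquad 0<\lim n_i/p<\mu_i\quad(i\in J).
\]
A system without relations is called \emph{free}.

\begin{thm}\label{thm_free}
Consider a free system of total mass $n$ in $K^n$, where $n\ge1$.
\begin{enumerate}
\item There is a homogeneous polynomial $g$ over $\F_p$ of degree $n(p-1)$ with $\Car(g)\ne0$ such that, for each non-zero subspace $U$ of $K^n$,
\[
\ord_Ug+\dim U>p\min\{\lfloor\mu(U)\rfloor,\dim U-1\}.
\]
\item If $n=2$, then $\mu(\{e_1\})=\mu(e_2+Ke_1)=1$ for some basis $e_1,e_2$.
\end{enumerate}
\end{thm}

We split the proof into three lemmas. For finite $J\subset I$, let $\Psi_J$ be the group of those $K$-linear forms on the span of the $x_i$, $i\in J$, whose values at these vectors lie in $\Z\subset K$. It embeds in $\Z^J$.

\begin{lem}\label{lem_rel}
\leavevmode
\begin{enumerate}
\item A free system satisfies $\mu(U)\le\dim U$ for each subspace $U$.
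\item There is a relation on $J$ if and only if there are real numbers $\lambda_i\in(0,\mu_i)$ with $\sum_{i\in J}\lambda_i\psi(x_i)\in\Z$ for all $\psi\in\Psi_J$.
\end{enumerate}
\end{lem}
\begin{proof}
1. We have $\mu_i\le1$, as $px_i=0$. If $\mu(U)>\dim U$, apply (A) to finitely many $x_i\in U$, with $D_i$ consisting of $0$ and the integers in $[\eta p,(\mu_i-\eta)p]$ for a small $\eta>0$. This gives a relation.

2. The points $(\lim n_i/p)_{i\in J}$ with $\sum n_ix_i=0$ form a subgroup $\Gamma$ of $(\mathbb R/\Z)^J$. Let $a\in\Z^J$. If the form $\sum a_in_i$ vanishes on the solution space in $K^J$, then $a$ annihilates $\Gamma$. Otherwise it takes the value $(p+1)/2$, and $a$ does not annihilate $\Gamma$. The first case occurs precisely when $a=(\psi(x_i))_i$ for some $\psi\in\Psi_J$. By duality, the closure of $\Gamma$ is thus defined by the stated integrality conditions. The claim follows since $\prod(0,\mu_i)$ is open.
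\end{proof}

\begin{lem}\label{lem_finite}
Given a free system of total mass $n$ in $K^n$ and $\varepsilon>0$, there is a finite free system of total mass $n$, with rational masses $\mu'_i$, such that $\mu'(U)\ge\lfloor\mu(U)\rfloor$ for each subspace $U$ and $|\mu'(Z)-\mu(Z)|<\varepsilon$ for each $Z\subset K^n$.
\end{lem}
\begin{proof}
We may assume that all masses are positive.

\emph{Step 1: finitely many conditions.} For each integer $a\in[1,n]$, only finitely many subspaces are minimal subject to $\mu(U)\ge a$. Indeed, let $U_1,U_2,\dots$ be distinct such subspaces. After passing to a subsequence, each $x_i$ lies either in all but finitely many of them or in only finitely many. The span $U$ of the vectors of the first kind satisfies $\mu(U)\ge a$ by dominated convergence, and it lies in $U_j$ for large $j$. This contradicts minimality. Let $\mathcal U$ be the finite set of all these minimal subspaces. It suffices to ensure $\mu'(U)\ge\lfloor\mu(U)\rfloor$ for $U\in\mathcal U$.

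Partition $I$ according to which members of $\mathcal U$ contain $x_i$. If the vectors of a class are covered by finitely many proper affine subspaces of their affine hull, subdivide it accordingly. This lowers the dimension of the hull, so we end with finitely many classes, none of which is covered in this way. We shall replace the infinite classes, one after the other, by finite families with the same total mass and contained in the same linear span. This does not decrease $\mu(U)$ for $U\in\mathcal U$.

\emph{Step 2: a wide subfamily.} Let $P$ be an infinite class and $V$ its linear span. Among the finite $J\subset P$ that span $V$, choose $J_0$ with $\Psi_{J_0}$ of minimal rank. For finite $J$ with $J_0\subset J\subset P$, the subgroup $\Psi_J$ has finite index in $\Psi_{J_0}$. So a basis of $\Psi_{J_0}$ gives a linear map $\pi\colon V\to K^s$ with $\pi(x_i)\in\mathbb Q^s$ for all $i\in P$. Let $E\subset\mathbb R^s$ be the real affine hull of these points. Consider finite $J$ with $J_0\subset J\subset P$ such that the $\pi(x_j)$, $j\in J$, affinely span $E$. Let $\Delta_J$ be the interior in $E$ of their convex hull, and $\Lambda_J$ the affine lattice of their integral affine combinations.

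We assert that for some such $J_1$ every translate of $\frac12\Delta_{J_1}$ lying in $E$ meets $\Lambda_{J_1}$. This is trivial if $E$ is a point. If it fails, then Khinchine's flatness theorem \cite[Chapter VII]{Bar} gives for each $J$ a non-constant affine function on $E$ that is integral on $\Lambda_J$ and varies by at most $w$ on $\Delta_J$, where $w$ depends only on $\dim E$. Up to additive constants there are finitely many such functions for a given $J$, and their set shrinks as $J$ grows. So one function works for all $J$. It can be written with rational coefficients. Composing with $\pi$, we get a $K$-affine function that takes finitely many values, and at least two, on the vectors of $P$. This contradicts the choice of the classes.

\emph{Step 3: collecting the tail.} Let $\delta>0$ be small, in particular $\delta<\mu_j$ for $j\in J_1$. Choose a cofinite $P'\subset P\setminus J_1$ of mass at most $\delta$. Let $J_2\subset P'$ be finite, of mass $\gamma$. As $\delta/(\delta+\gamma)\ge\frac12$, Step 2 gives $\alpha_j>0$ with $\sum_{j\in J_1}\alpha_j=\delta$, and an integral combination $y$ of the $x_j$, $j\in J_1$, such that
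\begin{equation}\label{eq_bary}
\sum_{j\in J_1}\alpha_j\pi(x_j)+\sum_{i\in J_2}\mu_i\pi(x_i)=(\delta+\gamma)\pi(y).
\end{equation}
Delete $P'$, lower $\mu_j$ by $\alpha_j$ for $j\in J_1$, and add $y$ with mass $\delta+\gamma$.

The new system is free. Otherwise, take $\lambda$ as in Lemma \ref{lem_rel}. It involves $y$, say with coefficient $\theta(\delta+\gamma)$, where $0<\theta<1$. Remove $y$, add $\theta\alpha_j$ to the coefficient of $x_j$ for $j\in J_1$, and give $x_i$ the coefficient $\theta\mu_i$ for $i\in J_2$. A linear form that is integral on all vectors now involved is integral at $y$, and its restriction to $V$ lies in $\Psi_{J_0}$. By \eqref{eq_bary}, the old and the new coefficients give the same sum for this form. So Lemma \ref{lem_rel} yields a relation in the old system, a contradiction.

Now let $J_2$ exhaust $P'$, along a sequence for which the $\alpha_j$ converge, and give the new system the limiting masses. Its freeness amounts to countably many conditions on $y$: for each finite set of indices and rationals $0<a_i<b_i$ below the limiting masses, no integers $n_i\in[a_ip,b_ip]$ give a vanishing sum. Any finitely many of these are satisfied by the vector $y$ belonging to a large $J_2$. Since ultraproducts are countably saturated, some $y\in V$ satisfies them all. We have thus replaced $P$ by a finite family of the same mass, moving a mass of at most $2\delta$.

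\emph{Step 4: rational masses.} Fix the finitely many vectors obtained. By Lemma \ref{lem_rel} and elimination of the $\lambda_i$, the masses in $[0,n]$ that make the system free form a finite Boolean combination of rational half-spaces. The conditions on the total mass and on $U\in\mathcal U$ are of the same kind. Rational points are dense in any such set.
\end{proof}

\begin{lem}\label{lem_lift}
Consider a finite free system in $K^n$. For almost all $p$ and every power $q$ of $p$ such that all $(q-1)\mu_i$ are integers, the $x_i$ have lifts $\tilde x_i\in(\Z/q\Z)^n$ for which $\prod_i\tilde x_i^{(q-1)\mu_i}$ is zero-sumfree.
\end{lem}
\begin{proof}
For each $J$ choose generators of $\Psi_J$ and extend them to $K^n$. Their coefficients and the coordinates of the $x_i$ lie in a finitely generated subring $R$ of $K$. As $K$ has characteristic zero, we may invert one element and assume that $R$ is smooth over $\Z$. For almost all $p$, the inclusion $R\subset K$ gives a homomorphism $R\to\F_p$. By smoothness it lifts to $R\to\Z/q\Z$. Let $\tilde x_i$ be the image of $x_i$. Suppose $\sum_{i\in J}n_i\tilde x_i=0$ with $J\neq\emptyset$ and $1\le n_i\le(q-1)\mu_i$. Applying the images of the chosen forms gives $\sum n_i\psi(x_i)\equiv0\pmod q$ for all $\psi\in\Psi_J$. With $\lambda_i=n_i/q$, Lemma \ref{lem_rel} contradicts freeness.
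\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_free}]
Let $(x_i',\mu_i')$ be given by Lemma \ref{lem_finite}. For large $p$, there are arbitrarily large $q=p^e$ for which Lemma \ref{lem_lift} applies to this system. It gives a zero-sumfree sequence $S$ of length $n(q-1)$ over $(\Z/q\Z)^n$.

1. For the terms of $S$, the left-hand side of \eqref{eq_alg} has coefficient $\pm1$ at $[0]$. So the polynomial $h=\prod_i(x_i')^{(q-1)\mu_i'}$ satisfies $\Car^e(h)\ne0$. Let $g=\Car^{e-1}(h)$, which is homogeneous of degree $n(p-1)$ with $\Car(g)\ne 0$. In coordinates in which $U$ is spanned by some of the $t_j$, the definition of $\Car$ shows that
\[
\frac qp(\ord_Ug+\dim U)\ge\ord_Uh+\dim U\ge q\mu'(U)+\bigl(\dim U-\mu'(U)\bigr).
\]
If $\mu'(U)<\dim U$, we get $\ord_Ug+\dim U>p\mu'(U)\ge p\lfloor\mu(U)\rfloor$. Otherwise $\mu'(U)=\dim U$ by Lemma \ref{lem_rel}, and we get $\ord_Ug+\dim U\ge p\dim U$.

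2. Apply (F) to $(-\sigma(S))S$ and reduce modulo $p$. As $q$ is large compared with the denominators of the $\mu_i'$, the claim holds for $\mu'$. So for each $\varepsilon>0$ there are a non-zero point $e_1$ and a non-trivial coset of $Ke_1$, both of $\mu$-mass greater than $1-\varepsilon$. For $\varepsilon<1/3$ at most two such pairs exist. Hence one pair works for all $\varepsilon$.
\end{proof}

\section{Long minimal zero-sum sequences}\label{sec_long}

In this section we prove Theorem \ref{thm_line}. Let $A$ be a minimal zero-sum sequence over $\F_p^r$, depending on $p$, and let $X=\supp(A)$. Then $|X|\le rp$, and $|X\cap L|=o(p)$ for each line $L$ by (C). The first two lemmas are a limit version of the decomposition in \cite{PZ}.

For an affine subspace $Q$ of $K^r$ put
\[
\mu_Q=\inf\ \lim\frac{|X\cap Q\setminus(Q_1\cup\dots\cup Q_s)|}{p},
\]
where the infimum is over all finite families of proper affine subspaces $Q_j$ of $Q$. We call $Q$ a \emph{cluster} if $\mu_Q>0$. Since $X$ is a set, clusters have positive dimension.

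\begin{lem}\label{lem_cluster}
For each affine subspace $R$ we have $\lim|X\cap R|/p=\sum_{Q\subset R}\mu_Q$. In particular, there are countably many clusters.
\end{lem}
\begin{proof}
We induct on $\dim R$. Let $R_1,\dots,R_s$ be proper affine subspaces of $R$. By inclusion--exclusion, $\lim|X\cap\bigcup R_j|/p$ is the sum of the $\mu_Q$ over those $Q$ that lie in some $R_j$. The supremum over all such families is $\sum_{Q\subsetneq R}\mu_Q$, and the claim follows from the definition of $\mu_R$.
\end{proof}

\begin{lem}\label{lem_sums}
Let $L$ be a line, $Q_1,\dots,Q_s$ distinct clusters with $s\ge1$, and $n_i$ integers with $0<\lim n_i/p<\mu_{Q_i}$. Let $z_i$ be a sum of $n_i$ points of $Q_i$, repetitions allowed. Then $z_1+\dots+z_s$ is the sum of a non-empty proper subset of $X\setminus L$.
\end{lem}
\begin{proof}
Obtain $X_i$ from $X\cap Q_i$ by removing $L$ and each $Q_j$ that does not contain $Q_i$. The $X_i$ are disjoint and $\lim|X_i|/p\ge\mu_{Q_i}$. For each fixed $N$, each non-constant affine function on $Q_i$ takes a value outside $[-N,N]$ on at least $\mu_{Q_i}p/2$ elements of $X_i$.

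Form $Y_i\subset X_i$ by keeping each element independently with a small probability $\eta$. There are at most $p^{r+1}$ affine functions. So, by Chernoff's bound, we can arrange that $|Y_i|\le2\eta rp$ and that each such function takes a value outside $[-N,N]$ on at least $\eta\mu_{Q_i}p/4$ elements of $Y_i$. For $N$ large in terms of $\eta$, $r$, and $\mu_{Q_i}$, (D) gives some $j\le|Y_i|$ such that $\Sigma_j(Y_i)$ is a full translate of $Q_i$. For small $\eta$ we have $j\le n_i\le|X_i\setminus Y_i|$. Adding any $n_i-j$ elements of $X_i\setminus Y_i$, we get $z_i\in\Sigma_{n_i}(X_i)$.
\end{proof}

As $A$ is minimal, it follows that for any choice of points $x_Q\in Q$ the system $(x_Q,\mu_Q)$, indexed by the clusters, is free. We choose these points as follows. Since $K$ is uncountable, every non-zero subspace $W$ carries a linear form that is non-constant on each of countably many given affine subspaces of $W$ of positive dimension. Its kernel meets all of them.

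\begin{pro}\label{pro_cover}
Let $L$ be a line and $W\supset L$ a subspace with $n=\dim(W/L)\ge1$ and $|X\cap W|\ge np-o(p)$. Let $S$ be a subsequence of $A_W$ with $|A_W|-|S|=o(p)$ and
\[
|S|-|S_U|\ge p\dim(W/U)\qquad\text{for all subspaces } L\subset U\subset W.
\]
Then $\Sigma_0(a^{-1}S)+L=W$ for each term $a$ of $S$.
\end{pro}
\begin{proof}
Choose a hyperplane $H$ of $W$ that does not contain $L$ and meets each cluster $Q\subset W$. Points $x_Q\in Q\cap H$ with masses $\mu_Q$ form a free system in $H$. For $L\subset U\subset W$, Lemmas \ref{lem_cluster} and \ref{lem_rel} give
\begin{equation}\label{eq_mass}
\lim|X\cap U|/p\le\mu(U\cap H)\le\dim(U/L).
\end{equation}
Taking $U=W$ shows that the total mass is $n$. We identify $H$ with $W/L$, and let $g$ be given by Theorem \ref{thm_free}.

Apply (E) modulo $L$. By \eqref{eq_mass}, the set $\supp(S)$ has rank at least $np-o(p)$ in the resulting matroid. By assumption, $S$ has rank $np$. So $S$ has a subsequence $F$ with $\cm(F)=o(p)$ whose image in $W/L$ is a union of $p$ bases. For $L\subsetneq U\subset W$ we have $|F_U|\le p\dim(U/L)$, and $|F_U|\le p\mu(U\cap H)+o(p)$ by \eqref{eq_mass}. Hence
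\[
\lceil|F_U|/p\rceil-1\le\min\{\lfloor\mu(U\cap H)\rfloor,\dim(U/L)-1\}.
\]
Thus $g$ satisfies \eqref{eq_crit} for the image of $F$. Since $a^{-1}S$ contains all terms of $F$ but at most one, the claim follows from Theorem \ref{thm_crit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_line}]
If the theorem fails, there is a sequence of counterexamples with $p\to\infty$ and
\[
|A|\ge(r-1)p+k+\sqrt{2(p-k)}-o(\sqrt p).
\]
Note that $k+\sqrt{2(p-k)}\ge\sqrt{2p}$, so $|A|>p$.

\emph{Step 1: finding the line.} Put $c=\lfloor p^{1/4}\rfloor$. Let $W$ be a non-zero subspace of minimal dimension $w$ with $|A_W|\ge|A|-(r-w)(p+2c)$. We assert that $w=1$. Assume $w\ge2$. Then $|X\cap W|\ge|A_W|-k\ge(w-1)p-o(p)$, and by minimality
\begin{equation}\label{eq_slack}
|A_W|-|A_U|>(p+2c)\dim(W/U)\qquad\text{for }0\ne U\subsetneq W.
\end{equation}
Some cluster $Q\subset W$ has dimension one. Otherwise a subspace of $W$ of dimension $w-2$ would meet all clusters in $W$. It would carry a free system of mass at least $w-1$, against Lemma \ref{lem_rel}.

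Let $L$ be the direction of $Q$ and $m=|X\cap Q|$, so that $\lim m/p>0$. Mark one copy in $A$ of each element of $X\cap Q$, and let $T$ and $T'$ be disjoint sets of $c$ marked terms each. By \eqref{eq_slack}, Proposition \ref{pro_cover} applies to $S=(TT')^{-1}A_W$. So $\sigma(RT)\in L$ for some subsequence $R$ of $S$. The number $j$ of marked terms in $RT$ satisfies $c\le j\le m-c$, whence $j(m-j)\ge p$. By (B) we can replace them with $j$ marked terms that make the sum zero. This gives a non-empty proper zero-sum subsequence of $A$, a contradiction.

So there is a line, from now on denoted by $L$, such that $B=A_L$ has length at least $k+\sqrt{2(p-k)}-o(\sqrt p)$. As $|A|>p$, the sequence $F=B^{-1}A$ is non-empty and $B$ is zero-sumfree. From $\cm(B)\le k$ and (C) we get $|\supp(B)|\ge\sqrt{2(p-k)}-o(\sqrt p)$ and $\cm(B)\ge k-o(p)$. By (C) and Lemma \ref{lem_M},
\begin{equation}\label{eq_small}
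\cm(F)=o(p),\qquad|\Sigma(B)|=p-o(p),\qquad|\Sigma_0(F)\cap L|=o(p).
\end{equation}

\emph{Step 2: counting the terms outside it.} Since $A$ is a counterexample, $|F|>(r-1)p$. Now let $W\supset L$ be a minimal subspace with $|F_W|>p\dim(W/L)$, and put $n=\dim(W/L)\ge1$. Then $|X\cap W|\ge np-o(p)$ by \eqref{eq_small}, and
\begin{equation}\label{eq_one}
|A_W|-|A_U|\ge p\dim(W/U)+1\qquad\text{for }L\subset U\subsetneq W.
\end{equation}

We assert that some cluster $Q\subset W$ is a translate of $L$. Otherwise there is a hyperplane $H\supset L$ of $W$ that contains a point $x_Q$ of each cluster $Q\subset W$. Choose finitely many of these clusters of total mass greater than $n-\frac12$. Allow for $x_Q$ the coefficient $0$ and the integers in $[\eta p,(\mu_Q-\eta)p]$, with $\eta$ small. Allow for a generator $e$ of $L$ all $d$ with $de\in\Sigma_0(B)$. As $\dim H=n$, (A) and \eqref{eq_small} give a non-trivial vanishing combination. It involves some $x_Q$. Lemma \ref{lem_sums} turns it into a non-empty proper zero-sum subsequence of $A$, a contradiction.

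For this cluster $Q$, define $m$ and the marked terms as before, and let $a,a'$ be two marked terms. By \eqref{eq_one}, Proposition \ref{pro_cover} applies to $S=(a')^{-1}A_W$. So there is a subsequence $R$ of $(aa')^{-1}A_W$ with $\sigma(aR)\in L$, and we may delete its terms in $L$. Then $aR$ is a subsequence of $F$ with $j$ marked terms, where $1\le j\le m-1$. Varying these terms, (B) gives $|\Sigma_0(F)\cap L|\ge m$. This contradicts \eqref{eq_small}.
\end{proof}

\section{Groups of rank three}\label{sec_three}

\begin{proof}[Proof of Proposition \ref{pro_three}]
Consider a sequence of counterexamples, and use the notation of Section \ref{sec_long}. The set $M=\Sigma_0(F)\cap L$ has at most three elements, among them $0$ and $\sigma(F)\ne0$. As $F$ is zero-sumfree, all its non-empty proper subsequences with sum in $L$ have the same sum.

Let $\bar F$ be the image of $F$ modulo $L$, a zero-sum sequence of $2p$ non-zero vectors. We say that a subsequence \emph{splits} an element if it contains some but not all of its copies in $\bar F$. No zero-sum subsequence of $\bar F$ splits an element, since exchanging two copies would change the corresponding sum in $L$. Also, no element has multiplicity $p$, since a coset of $L$ has sum zero.

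\emph{Step 1: the approximate shape of $\bar F$.} The clusters have total mass $2$. In each cluster $Q$ that is a translate of $L$, choose one point and give it mass $\mu_Q$. In each other cluster choose three points, each of mass $\mu_Q/3$, whose images modulo $L$ affinely span the image of $Q$. We can arrange that the chosen points $x_i$ have distinct images.

The system of images is free. Indeed, let $(n_i)_{i\in J}$ be a relation, and let $N$ be the space of all $d\in\F_p^J$ with $\sum d_ix_i\in L$. Fix a small $\eta>0$. By the pigeonhole principle, at least $\delta|N|$ elements of $N$ satisfy $|d_i-n_i|\le\eta p$ for all $i$, where $\delta>0$ depends only on $\eta$ and $|J|$. For these, $\sum d_ix_i\in M\setminus\{0\}$ by Lemma \ref{lem_sums}. So the linear map $N\to L$ is non-zero, its fibres have size $|N|/p$, and $|M|\ge\delta p$. This is absurd.

Apply the second part of Theorem \ref{thm_free}. The point $e_1$ comes from a translate of $L$, as $\mu_Q/3<1$, and all other clusters map into $e_2+Ke_1$. In the corresponding coordinates $(x,y)$, we thus have
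\[
\bar F=(1,0)^{p-c}R,\qquad 1\le c=o(p),\qquad |R|=p+c,\qquad\sigma(R)=(c,0),
\]
where $(1,0)$ does not occur in $R$. Moreover $R=R_1R'$, where $R_1$ consists of the terms with $y=1$, and $|R'|=o(p)$. Write $\sigma(T)=(x(T),y(T))$. Completing with copies of $(1,0)$ shows the following.
\begin{itemize}
\item[($*$)] If $T\mid R$ and $y(T)=0$, then $x(T)\in[0,c]$ modulo $p$. If in addition $x(T)\in\{0,c\}$, then $T$ splits no element.
\end{itemize}

\emph{Step 2: reduction to small second coordinates.} Call a residue small if its representative of least absolute value is $o(p)$. We may assume that $y(T)$ is small for all $T\mid R'$. Suppose it is not. Then ($*$) gives $|\Sigma_j(R_1)|\le c+1$ for some $j$ with $0<\lim j/p<1$. By the Cauchy--Davenport theorem, $R_1$ does not contain $c+1$ disjoint pairs of distinct elements. So all but $2c$ of its terms are equal, and after a shear
\[
\bar F=(1,0)^{p-c}(0,1)^{p-c'}R''\qquad\text{with }1\le c'=o(p).
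\]
Each subsum of $R''$ has a small coordinate, since otherwise it could be completed to a zero-sum subsequence splitting $(1,0)$. Suppose that $T,T'\mid R''$, regarded as sets of terms, are such that neither $x(T)$ nor $y(T')$ is small. Among $T\cap T'$, $T\setminus T'$, and $T'\setminus T$, one has only $y$ small and another has only $x$ small. Their union has no small coordinate, a contradiction. So one coordinate is small on all subsums of $R''$, and we interchange the coordinates if necessary.

From now on the coordinates of terms are representatives of least absolute value, and $x(T)$, $y(T)$ are sums of integers. By Step 2, $\sum|y(v)|=o(p)$ over the terms $v$ of $R'$, so $y(R)=p$. Let $R^-$ consist of the terms of $R$ with $y\le0$ and $R^+$ of the others. Put $m=|R^-|$, $n=-y(R^-)$, and $u=y(R^+)-|R^+|$. These are $o(p)$, and
\begin{equation}\label{eq_c}
c=m+n-u.
\end{equation}

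\emph{Step 3: the first coordinates.} If $n\ge1$, apply ($*$) to $R^-$ together with any $n$ terms of $R_1$. First, the $x$-coordinates in $R_1$ differ by at most $c$ modulo $p$. After a shear they are small integers, and the $(n+1)$-st smallest is $0$. Next, exchanging one term at a time shows that their $n$-term sums lie in an interval of integers of length $c$. Thus any at most $n$ terms of $R_1$ have $x$-sum in $[-c,c]$, which is trivially true for $n=0$ as well. By ($*$),
\begin{equation}\label{eq_x}
x(T)\in[-c,2c]\text{ modulo }p\qquad\text{for }T\mid R'\text{ with }-n\le y(T)\le0.
\end{equation}

Complete a term $v$ of $R^-$ with the $-y(v)$ terms of $R_1$ of smallest $x$. If $x(v)\le0$, then ($*$) forces $x(v)=0$ and all added terms to be $(0,1)$. So either $v=0$ or $(0,1)$ is split, both impossible. Hence $x(v)\ge1$, and $m\le x(R^-)\le2c$ by \eqref{eq_x}, adding one term at a time. Completing $R^-$ with the $n$ terms of $R_1$ of largest $x$ now gives $m\le x(R^-)\le c$. If $m=c$, then for $n\ge1$ this sequence splits $(0,1)$, and for $n=0$ we get $R^-=(1,0)^c$. Both are impossible. So $m<c$, and $u<n$ by \eqref{eq_c}.

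Consequently each term has $y\le n$, and the terms with $y\ge2$ have $y$-sum at most $2u<2n$. They can be divided into at most three groups of $y$-sum at most $n$. Applying \eqref{eq_x} to $R^-$ together with subsequences of one group, we see that $\sum|x(v)|=O(c)$ over the terms of $R'$. Therefore ($*$) gives the following inequality of integers.
\begin{itemize}
\item[($**$)] If $T\mid R^+$ and $y(T)=n$, then $x(R^-)+x(T)\le c$. In case of equality, $T$ splits no element.
\end{itemize}

\emph{Step 4: conclusion.} Let $P$ consist of the terms of $R^+$ with $x\ge1$. Order them by increasing $y$, and for equal $y$ by decreasing $x$.

Case 1: $y(P)>n$. Let $T$ be the longest initial segment of $P$ with $y(T)\le n$, and $v$ the next term. If $y(v)=1$, then $|T|=y(T)=n$ and $c\ge m+x(T)\ge m+n\ge c$. So equality holds in ($**$), while $v$ and all terms of $T$ equal $(1,1)$. This element is split, a contradiction.

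If $y(v)\ge2$, then $T$ contains all terms of $R_1$ with $x>0$. So all but $2n$ terms of $R_1$ equal $(0,1)$. Complete $T$ with $n-y(T)$ of these. By ($**$) and \eqref{eq_c},
\[
c\ge m+|T|\ge m+y(T)+y(v)-1-u\ge m+n-u=c.
\]
So equality holds in ($**$), and $y(T)=n+1-y(v)<n$. Thus $(0,1)$ is split, a contradiction.

Case 2: $y(P)\le n$. Again all but $2n$ terms of $R_1$ equal $(0,1)$. Then $\sum|x(v)|=O(c)$ over all terms of $R$, so $x(R)=c$. Thus $x(R^-)+x(P)\ge c$, with equality only if no term has $x<0$. Complete $P$ with $n-y(P)$ copies of $(0,1)$. By ($**$), equality holds and $y(P)=n$. Now $c\ge m+|P|$ and \eqref{eq_c} give $y(P)-|P|\ge u$, so $P$ contains all terms with $y\ge2$. Hence all terms of $R$ outside $R^-P$ equal $(0,1)$. Their number is $y(R)=p$, a contradiction.
\end{proof}

\section{Discussion}

The formula for rank three also gives the values of $\Ol(C_p^3)$ and $\SD(C_p^3)$ for $p\in\{3,5,7\}$ recorded in \cite[Section 8]{OPSS}. It is thus conceivable that Theorem \ref{thm_main} holds for all primes $p\ge r$. We have not proved this. The passage to the limit in Sections \ref{sec_free} to \ref{sec_three} needs $p$ to be large in terms of $r$. The deduction of the upper bound from the existence of a line as in Theorem \ref{thm_line} has no such restriction. So, for $r\ge4$, what remains is to find this line for extremal sequences when $r\le p<p_0(r)$.

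\end{document}
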